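# Optimal windows for boundary limits of exclusion processes in the maximal current phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a nearest neighbor exclusion process on $\{1,\dots,n\}$ with constant drift, site-dependent symmetric rates, and reservoirs in the maximal current phase. We show that its law at time $t$ is close in total variation to a half-line stationary measure on the first $m$ sites whenever $m=o(\min(n,t^{2/3}))$. Neither scale can be improved. The result covers the five-parameter open ASEP and the asymmetric partial exclusion process of any capacity. No exact formula is used. The proof combines a monotonicity of the law under moving particles to the left with a multiscale estimate for a second class particle.

## 1. Introduction

### 1.1. Preface

Liggett [9] proved two limit theorems for the asymmetric simple exclusion process (ASEP) with reservoirs. The stationary measure on $\{1,\dots,n\}$ converges near the left end as $n\to\infty$, and the process on the half-line converges as $t\to\infty$. Yang [16] asked on how many sites the first convergence holds in total variation. He obtained windows of order $n/\log n$ in the high and low density phases, and left the maximal current phase open.

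The maximal current phase is the critical one. The characteristic speed vanishes, and the influence of a reservoir decays only as a power of the distance. Krug [7] predicted that this behavior is universal. However, the known total variation approximations [10, 12, 13, 14, 16] rest on the matrix product ansatz [5] or related exact descriptions, and they concern the stationary state.

**Question 1.1.** In the maximal current phase, on which windows is the law at time $t$ of a system of size $n$ close in total variation to its half-line limit? Does the answer depend on exact solvability?

We show that the answer is $o(\min(n,t^{2/3}))$ throughout a class of models for which, in general, no exact solution is known.

### 1.2. Model and results

Configurations are $\tau\in\{0,1\}^n$. For $0\le x\le n$, the bond $x$ joins the sites $x$ and $x+1$ and has a *conductance* $\sigma_x\ge0$. A particle crosses it to the right at rate $1+\sigma_x$ and to the left at rate $\sigma_x$, provided the target is empty.

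The sites $0$ and $n+1$ are reservoirs of densities $a$ and $b$: at each use they are independently occupied with these probabilities. Thus particles enter and leave on the left at rates $(1+\sigma_0)a$ and $\sigma_0(1-a)$. They leave and enter on the right at rates $(1+\sigma_n)(1-b)$ and $\sigma_nb$.

We fix a sequence $\sigma_0,\sigma_1,\dots$ and assume only that, for some integer $K$,

$$\text{among any $K$ consecutive terms of }\sigma_1,\sigma_2,\dots\text{ one is at most }K.\tag{1.1}$$

In the system of size $n$, the last conductance may be replaced by any nonnegative number.

Up to a time change, the open ASEP with parameters $(A,B,C,D,q)$ of [16] is the case

$$a=\frac1{1+C},\qquad b=\frac A{1+A},\qquad \sigma_0=\frac{-D}{1+D},\qquad \sigma_n=\frac{-B}{1+B},\qquad \sigma_x=\frac q{1-q}\quad(0<x<n).$$

We work in the closed maximal current phase $a\ge\frac12\ge b$. Let $\mu_{n,t}$ be the law at time $t$ of the process started from the product Bernoulli measure of density $b$. For $b=0$ this is the empty initial state. We write $\mu_{n,\infty}$ for the stationary measure and $\mu_{\infty,t}$ for the law on the half-line. A subscript $|m$ denotes the marginal on $\{1,\dots,m\}$. Put

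$$L=\min(n,t^{2/3}).$$

**Theorem 1.2.** *Let $a\in[\frac12,1]$ and assume (1.1). There is a probability measure $\lambda$ on $\{0,1\}^{\mathbb Z_+}$, depending only on $a$ and $(\sigma_x)$, and there are $C,c>0$, depending only on $a$ and $K$, with the following property. For all $b\in[0,\frac12]$, all $n,t\le\infty$ not both infinite, and all $1\le m\le L$,*

$$d_{TV}\big(\mu_{n,t|m},\lambda_{|m}\big)\le C\exp\big(-c\sqrt{\log(L/m)}\big).\tag{1.2}$$

*In particular, the distance tends to zero whenever $m=o(\min(n,t^{2/3}))$.*

For the open ASEP, $\lambda$ is the half-line measure of [9, 16].

The constants do not depend on the large conductances, which gives a further case. In the *asymmetric partial exclusion process* of capacity $\kappa$ (see [15] for the symmetric version), site $x$ holds $k_x\in\{0,\dots,\kappa\}$ particles. With $u_x=k_x/\kappa$, $u_0=a$ and $u_{n+1}=b$, a particle crosses bond $x$ to the right at rate $(1+\sigma)u_x(1-u_{x+1})$ and to the left at rate $\sigma u_{x+1}(1-u_x)$.

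**Corollary 1.3.** *For every $\kappa\ge1$ and $\sigma\ge0$, Theorem 1.2 holds for this process started from independent $\mathrm{Binomial}(\kappa,b)$ variables. The constants depend on $a,\kappa,\sigma$.*

The same method applies away from the boundary.

**Theorem 1.4.** *Let $a\ge\frac12\ge b$ and assume (1.1). Let $I=(x,x+\ell]$ and $d=\min(x,n-x-\ell)\ge1$. The marginal of $\mu_{n,\infty}$ on $I$ is within total variation distance $C(\ell/d)^{1/8}$ of the product Bernoulli measure of density $\frac12$, where $C$ depends only on $K$.*

The exponent $2/3$ is optimal for every model in the class.

**Proposition 1.5.** *Let $b<\frac12$. There are $M,c>0$, depending only on $K$, such that $d_{TV}(\mu_{n,t|m},\lambda_{|m})\ge c$ for all sufficiently large $t$, whenever $Mt^{2/3}\le m\le n/2$.*

**Remark 1.6.** The window $o(n)$ cannot be replaced by $\varepsilon n$, already for the open ASEP with $a>\frac12>b$. By [4], the centered number of particles in $[1,\varepsilon n]$, divided by $\sqrt n$, has a limit law for a system of size $Mn$. Its mean is proportional to $\sqrt{\varepsilon(1-\varepsilon/M)}$. Compare $M=1$ with large $M$, where (1.2) applies.

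**Remark 1.7.** We do not expect the rate in (1.2) to be optimal. We do not treat the other phases, and the restriction to nearest neighbor jumps is essential to the proof.

### 1.3. Comparison with related results

Nestoridi and Schmid [10] proved Bernoulli approximations for the three-parameter open ASEP. Schmid and Yang [12, 13, 14] recently obtained sharp approximations of the stationary open ASEP across the phase diagram. For $a>\frac12>b$, the paper [14] compares the stationary measure with an explicit excursion measure. Apart from special totally asymmetric rates, the error there is small on intervals far from both ends. For constant bulk conductances, [14] is more precise than Theorem 1.4.

Theorem 1.2 includes the boundary layer, holds at finite times, and requires no solvability. To our knowledge, its dependence on $t$ is new even for the half-line ASEP. The known results on the scale $t^{2/3}$ there, such as [6], concern the current. For general conductances and for partial exclusion we know of no earlier total variation estimate on growing windows. The hydrostatics of attractive systems is due to Bahadoran [1].

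Two ingredients come from earlier work. The ordering of second class particles in Lemma 2.1(iii) is the microscopic concavity of Balázs and Seppäläinen [3]; see also [2]. Lemma 2.2 is in the spirit of the monotone densities of Peres and Winkler [11] and Lacoin [8]. For the stationary three-parameter ASEP, a monotonicity of this kind was observed by Corteel and Williams [17].

### 1.4. Outline of the paper

Section 2.1 contains the couplings and the monotonicity lemma. Sections 2.2 and 2.3 prove the main results from three propositions. Appendix A bounds total variation distances by particle counts. Appendix B proves moment and current bounds. Appendix C shows that a second class particle near the left reservoir is absorbed on the time scale given by the exponent $3/2$.

## 2. Proofs of the main theorems

### 2.1. Background

Intervals are intervals of integers. Write

$$s_x=2\tau_x-1,\qquad \rho_x=\mathbb E\tau_x,\qquad S(I)=\sum_{x\in I}s_x,\qquad S(k)=S([1,k]).$$

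Let $H(k)$ be the number of particles in $[1,k]$. Subscripts on $S$ and $H$ indicate the configuration or the time, and $\|\cdot\|$ is the $L^2$ norm.

Constants $C,c>0$ depend only on $K$, except that in Proposition 2.4, Section 2.2 and Appendix C they may also depend on $a$. They never depend on the two boundary conductances.

Let $Q_t(x)$ be the net number of particles that cross bond $x$ to the right by time $t$, and let $j_x=\frac d{dt}\mathbb EQ_t(x)$. Then

$$\begin{gathered}j_0=a(1-\rho_1)+\sigma_0(a-\rho_1),\qquad j_n=(1-b)\rho_n+\sigma_n(\rho_n-b),\\ j_x=\tfrac14-\tfrac14\mathbb E[s_xs_{x+1}]+(\sigma_x+\tfrac12)(\rho_x-\rho_{x+1})\qquad(0<x<n).\end{gathered}\tag{2.1}$$

A *height function* is $h_t(x)=h_0(x)+Q_t(x)$, where $h_0(x-1)-h_0(x)$ is the initial occupation of site $x$.

In the *basic coupling*, bond $x$ carries two clocks. A swap clock of rate $\sigma_x$ exchanges its two sites, and a push clock of rate $1$ turns $10$ into $01$. Reservoirs are sampled with common uniform variables.

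If $\xi_x=0$, the processes started from $\xi$ and from $\xi+e_x$ (one more particle, at $x$) differ in at most one site. This site $X_t^{\xi,x}$ is the *second class particle*. We freeze it at $0$ or $n+1$ when it leaves. For $x\le z$,

$$\mathbb E_\xi Q_T(0)-\mathbb E_{\xi+e_x}Q_T(0)=\mathbb P(X_T^{\xi,x}=0),\qquad \mathbb E_{\xi+e_x}Q_T(z)-\mathbb E_\xi Q_T(z)=\mathbb P(X_T^{\xi,x}>z).\tag{2.2}$$

**Lemma 2.1.**

*(i) The basic coupling preserves $\tau\le\tau'$ if $a\le a'$ and $b\le b'$. The smaller process may also live on a shorter interval $[1,N]$, with right reservoir $0$.*

*(ii) If $a\le a'$, $b\ge b'$ and $h_0\le h_0'$, there is a coupling with $h_t\le h_t'$ for all $t$. The primed process may live on a subinterval, with reservoir $1$ at a new left end and reservoir $0$ at a new right end.*

*(iii) Fix the reservoirs. If $\xi\le\xi'$, $\xi'_x=\xi_y=0$ and $x\le y$, then $X_t^{\xi',x}$ is stochastically smaller than $X_t^{\xi,y}$.*

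*Proof.* Part (i) holds because swaps and pushes are monotone maps.

For (ii), use common clocks for right jumps and common clocks for left jumps. If $h\le h'$ and $h(x)=h'(x)$, then $\tau_x\le\tau_x'$ and $\tau_{x+1}\ge\tau'_{x+1}$. At the reservoirs these inequalities hold by assumption. Hence an increase of $h(x)$ is matched by $h'(x)$, and a decrease of $h'(x)$ is matched by $h(x)$.

For (iii), run both backgrounds under the basic coupling, and call the two second class particles $X$ and $Y$, with $X\le Y$. Suppose $X=Y$. A swap moves both. A push moves $X$ to the right only if it moves $Y$, and moves $Y$ to the left only if it moves $X$.

The order can therefore fail only through a swap on the bond between $X$ and $Y=X+1$. The lower background is empty at both of these sites, so it does not see this swap. We may thus drive this jump of $Y$ by an independent clock of the same rate. This keeps both marginal laws and preserves $X\le Y$. ∎

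Call a measure $\mu$ on configurations *monotone* if $\mu(\tau)\le\mu(\tau')$ whenever $\tau,\tau'$ have the same number of particles and $H_\tau\le H_{\tau'}$ everywhere. Equivalently, moving a particle to the left never lowers the probability. Mixtures and marginals on intervals inherit this property. It implies

$$\mathbb E[Gs_x]\ge\mathbb E[Gs_y]\quad\text{for $x<y$ and every $G\ge0$ not depending on $\tau_x,\tau_y$.}\tag{2.3}$$

In particular, $\rho_x$ is nonincreasing in $x$.

**Lemma 2.2.** *Let $n\ge2$, and start from the product Bernoulli measure of density $\rho$, where $a\ge\rho\ge b$. Then the law at every time is monotone. If $b=\frac12$, then also $\mathbb E[Gs_y]\ge0$ for every $G\ge0$ not depending on $\tau_y$. If $a=\rho=b$, the initial law is stationary.*

*Proof.* Each bond has a left state $\mathsf L$ and a right state $\mathsf R$, and a right jump takes $\mathsf L$ to $\mathsf R$. For an interior bond they are $10$ and $01$. For bond $0$ they are $\tau_1=0$ and $\tau_1=1$. For bond $n$ they are $\tau_n=1$ and $\tau_n=0$.

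Let $\tau^{x,\mathsf L}$ and $\tau^{x,\mathsf R}$ be $\tau$ with bond $x$ set to these states. Put

$$\Delta_x(\tau)=\alpha_x\mu(\tau^{x,\mathsf L})-\beta_x\mu(\tau^{x,\mathsf R}),$$

where $(\alpha_x,\beta_x)$ equals $(1,1)$ for interior bonds, $(a,1-a)$ for $x=0$, and $(1-b,b)$ for $x=n$. Let $c_x(\tau)$ equal $1+\sigma_x$ in state $\mathsf R$, $-\sigma_x$ in state $\mathsf L$, and $0$ otherwise.

Bond $x$ contributes $c_x\Delta_x+(\tau_{x+1}-\tau_x)\mu$ to the forward equation, where we read $\tau_0=a$ and $\tau_{n+1}=b$. Hence

$$\partial_t\mu(\tau)=\sum_{y=0}^nc_y(\tau)\Delta_y(\tau)-(a-b)\mu(\tau).$$

This gives the last assertion. Now consider the contribution of bond $y$ to $\partial_t\Delta_x(\tau)$.

- If $y=x$, it is a multiple of $\Delta_x(\tau)$.
- If $|y-x|=1$, then $c_y(\tau^{x,\mathsf L})\ge0\ge c_y(\tau^{x,\mathsf R})$. So it is a nonnegative combination of values of $\Delta_y$.
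- If $|y-x|\ge2$, it equals $c_y(\tau)[\alpha_y\Delta_x(\tau^{y,\mathsf L})-\beta_y\Delta_x(\tau^{y,\mathsf R})]$. If $c_y(\tau)\neq0$, one of the two configurations is $\tau$, and the other has a nonnegative coefficient.

The $\Delta_x(\tau)$ thus solve a linear system with nonnegative off-diagonal coefficients. They start nonnegative, so they remain nonnegative. This proves monotonicity.

If $b=\frac12$, then $\Delta_n\ge0$ says that adding a particle at $n$ does not lower $\mu$. Adding a particle at $y$ is a combination of this operation and left moves. ∎

### 2.2. Proof of Theorem 1.2 and Corollary 1.3

By a *fan process* we mean a system with $a\ge\frac12\ge b$ started from the product Bernoulli measure of density $b$. The following three propositions are proved in Appendices B, C and A, respectively.

**Proposition 2.3.** *Consider a fan process of size $n$ at time $t$, and let $L=\min(n,t^{2/3})$.*

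*(i) Let $y=x+\ell$ with $\ell\le n-y$, and suppose $x=0$ or $\ell\le x$. Then*

$$\Big\|\max_{x\le k\le y}|S((x,k])|\Big\|\le C\sqrt\ell\,\big(1+y^{3/2}/t\big).$$

*(ii) If $a=\frac12$ and $1\le x\le L/4$, then $0\le-\mathbb Es_x\le C/\sqrt L$.*

*(iii) We have $j_0\ge\frac14$. If $L\ge C$, then $j_0\le\frac14+C/L$. If $C\le t\le n^{3/2}$, then $\mathbb EQ_t(0)\le t/4+Ct^{1/3}$.*

**Proposition 2.4.** *Let $a>\frac12$. Start the system of size $N$ with reservoirs $(a,0)$ from the empty state. Let $x\ge1$, and suppose that $\Lambda=N/x\ge C$. At time $N^{3/2}$, put a second class particle on the first empty site of $[x,N]$, or at $N+1$ if there is none. The probability that it has not reached $0$ after a further time $T=2x^{3/2}\Lambda^{1/2}$ is at most $C\exp(-c\sqrt{\log\Lambda})$.*

For the third proposition, let $B_0=\{1\}$ and $B_k=(2^{k-1},2^k]$.

**Proposition 2.5.** *Let $m=2^J$. Let $\mu,\mu'$ be monotone probability measures on $\{0,1\}^{2m}$, both satisfying $\mathbb ES(B_k)^2\le C_0|B_k|$ for $k\le J+1$. Suppose they can be coupled so that $\tau\le\tau'$ and*

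$$\mathbb E\big[H_{\tau'}(2^k)-H_\tau(2^k)\big]\le2^{k/2}\theta_k^2\qquad(0\le k\le J),$$

*where $0<\theta_0\le\dots\le\theta_J$. Then $d_{TV}(\mu_{|m},\mu'_{|m})\le C\sum_{k\le J}\sqrt{\theta_k}$, with $C$ depending only on $C_0$.*

*Proof of Theorem 1.2.* We first take $n$ and $t$ finite. We may assume that $L/m$ is large.

For an integer $N\le L-1$, let $\tau$ be the process of size $N$ with reservoirs $(a,0)$, started empty at time $t-N^{3/2}$. Its law at time $t$ is denoted $\nu_N$, and depends only on $N$, $a$ and $(\sigma_x)$. Let $\tau'$ be the process of the theorem. By Lemma 2.1(i), we may assume $\tau\le\tau'$ on $[1,N]$.

**Step 1.** Let $D(x)=H_{\tau'}(x)-H_\tau(x)$ at time $t$. We show that, for $x\le N/C$,

$$\mathbb ED(x)\le C\sqrt x\,\exp\big(-c\sqrt{\log(N/x)}\big).\tag{2.4}$$

If $a=\frac12$, Proposition 2.3(ii) gives $\mathbb ED(x)\le Cx/\sqrt N$, which suffices.

Let $a>\frac12$, and take $\Lambda$ and $T$ from Proposition 2.4. Let $\psi$ be the conditional probability, given $\tau$ at time $t$, that the second class particle of that proposition reaches $0$ within time $T$.

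At time $t$, form $\tau''$ by adding to $\tau$ the $D(x)$ extra particles of $\tau'$ in $[1,x]$. Let $\tau''$ evolve with the dynamics of $\tau$, so that $\tau\le\tau''\le\tau'$ afterwards.

Add the extra particles one at a time. Each is added to a configuration above $\tau$, at a site at most $x$. By (2.2) and Lemma 2.1(iii), each lowers the conditional mean of the current through bond $0$ during $[t,t+T]$ by at least $\psi$.

By (2.1), $j_0$ is a decreasing function of $\rho_1$. So the mean current of $\tau''$ is at least that of $\tau'$, which is at least $T/4$. The mean current of $\tau$ is at most $T/4+CT/N$. Both bounds come from Proposition 2.3(iii). Therefore

$$\mathbb E[D(x)\psi]\le CT/N\le C\sqrt x\,\Lambda^{-1/2}.$$

Proposition 2.3(i) gives $\|D(x)\|\le C\sqrt x$. Hence

$$\mathbb E[D(x)(1-\psi)]\le C\sqrt x\,\big(\mathbb E[1-\psi]\big)^{1/2}.$$

Proposition 2.4 now yields (2.4).

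**Step 2.** Round $m$ up to a power of two. Both laws are monotone by Lemma 2.2, and they satisfy the moment hypothesis of Proposition 2.5 by Proposition 2.3(i). By (2.4) we can take

$$\theta_k^2=C\exp\big(-c\sqrt{\log(N/2^k)}\big).$$

Summing over $k$ gives, with new constants,

$$d_{TV}\big(\mu_{n,t|m},\nu_{N|m}\big)\le C\exp\big(-c\sqrt{\log(N/m)}\big).\tag{2.5}$$

**Step 3.** Consider two systems with the same $a$ and $(\sigma_x)$, and with scales $L\le L'$. Apply (2.5) to both, with $N=\lfloor L\rfloor-1$. Their marginals on $[1,m]$ then differ by at most $C\exp(-c\sqrt{\log(L/m)})$.

So these marginals converge as the scale tends to infinity. The limits are consistent in $m$ and define $\lambda$. Letting $L'\to\infty$ proves (1.2).

The case $t=\infty$ follows by taking a limit. So does the case $n=\infty$: by (1.1), a fixed window is almost surely influenced by finitely many bonds in finite time. ∎

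*Proof of Corollary 1.3.* Replace each site by a block of $\kappa$ sites. Give conductance $\sigma$ to the bonds in $\kappa\mathbb Z$, and conductance $\Sigma$ to all others. Then (1.1) holds with $K=\lceil\max(\kappa,\sigma)\rceil$, uniformly in $\Sigma$.

Let $\Sigma\to\infty$ with $n$ fixed. The fast dynamics spreads the particles uniformly within each block. By averaging for finite Markov chains, the block counts converge to the partial exclusion process. The stationary laws converge as well, because the limit chain has a unique one. The comparison of two systems in Step 3 passes to this limit, and we conclude as there. ∎

### 2.3. Proof of Proposition 1.5

The distance is nondecreasing in $m$, so take $m=\lceil Mt^{2/3}\rceil$ with $M\ge1$. For large $t$, the density $\rho=\frac12-\frac m{2t}$ is at least $b$.

Compare with the stationary process whose reservoirs both equal $\rho$. Couple its initial state above ours, and set both initial heights to zero at bond $0$. Lemma 2.1(ii) gives

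$$\mathbb Eh_t(m)\ge t\rho(1-\rho)-\rho m.$$

Proposition 2.3(iii) gives $\mathbb Eh_t(0)\le t/4+Ct^{1/3}$. Since $H_t(m)=h_t(0)-h_t(m)$, for large $M$ we obtain

$$\mathbb ES_t(m)\le-\frac{m^2}{2t}+Ct^{1/3}\le-\frac{m^2}{4t}.$$

On the other hand, $\lambda$ is a limit of stationary measures with $b=\frac12$. It therefore dominates the Bernoulli measure of density $\frac12$, and $\mathbb E_\lambda S(m)\ge0$.

By Proposition 2.3(i), $\|S(m)\|\le Cm^2/t$ under both measures. By Cauchy–Schwarz, the two means differ by at most $C\,d_{TV}^{1/2}\,m^2/t$. This proves the proposition. ∎

Theorem 1.4 is proved at the end of Appendix A.

## Appendix A. Bounding the total variation distance by particle counts

Consider a block of $\ell$ sites with a small parameter $\theta>0$. Call a configuration $\omega$ on it *$r$-balanced* if $|S_\omega|\le r\sqrt{\ell/\theta}$, where $S_\omega$ is the sum over the block. If $\mathbb ES^2\le C_0\ell$, the block fails to be $1$-balanced with probability at most $C_0\theta$.

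For an integer $e$, let $\omega^e$ be obtained by filling $e$ uniformly chosen empty sites. If $e<0$, we instead remove $|e|$ uniformly chosen particles.

**Lemma A.1.** *Let $|e|\le C_1\theta\sqrt\ell$, with $\theta$ small in terms of $C_1$. Then there is $C=C(C_1)$ such that, for every $g\ge0$,*

$$\exp(-C\sqrt\theta)\sum_{\omega\ 1\text{-balanced}}g(\omega)\ \le\sum_{\omega\ 2\text{-balanced}}\mathbb Eg(\omega^e)\ \le\ \exp(C\sqrt\theta)\sum_\omega g(\omega).$$

*Proof.* We may assume $e\ne0$, so that $\ell\ge(C_1\theta)^{-2}$. By symmetry,

$$\sum_{|\omega|=i}\mathbb Eg(\omega^e)=\binom\ell i\binom\ell{i+e}^{-1}\sum_{|\omega|=i+e}g(\omega).$$

Changing the count by at most $|e|$ changes $S$ by at most $\sqrt{\ell/\theta}$. So every $1$-balanced count arises from a $2$-balanced one, and all counts involved are $3$-balanced. For such counts, consecutive binomial coefficients have ratio $1+O((\theta\ell)^{-1/2})$. A product of $|e|$ such ratios is $\exp(O(\sqrt\theta))$. ∎

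*Proof of Proposition 2.5.* We may assume that $\sum_k\sqrt{\theta_k}$ is small. Let $\delta$ be a sufficiently large constant multiple of this sum. Put $\psi_k=2^{k/2}\theta_k$. On $\{0,1\}^m$, define the metric

$$d(\xi,\xi^*)=\max_{k\le J}\ \max_{y\in B_k}\frac{|H_\xi(y)-H_{\xi^*}(y)|}{\psi_k}.$$

The coupling satisfies $\mathbb Ed(\tau,\tau')\le\sum_k\theta_k\le\delta$.

Give the block $B_k$ the parameter $\theta_{\min(k+1,J)}$. We call $B_{J+1}$ the buffer. Let $\mathcal G$ be the set of $\xi\in\{0,1\}^m$ for which $B_0,\dots,B_J$ are all $2$-balanced. Let $\mu^{(r)}(\xi)$ be the $\mu$-probability of seeing $\xi$ on $[1,m]$ together with an $r$-balanced buffer.

For $\xi\in\mathcal G$, form $\xi^+$ by adding $\lfloor\psi_{k+1}\rfloor$ random particles to $B_k$, for each $k<J$. Form $\xi^-$ by removing as many. If $d(\xi,\xi^*)\le1$, then

$$H_{\xi^-}\le H_{\xi^*}\le H_{\xi^+}\quad\text{on }[1,m].$$

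On $B_0$ this uses $\psi_0<1$. At the endpoint $m$, these three counts differ by at most $C\psi_J$.

Let $e=H_{\xi^+}(m)-H_{\xi^*}(m)$. For a $2$-balanced buffer configuration $\omega$, monotonicity gives $\mu(\xi^*,\omega)\le\mu(\xi^+,\omega^{-e})$. In the same way, $\mu(\xi^*,\omega)\ge\mu(\xi^-,\omega^{e'})$, where $e'=H_{\xi^*}(m)-H_{\xi^-}(m)$. Sum over $\omega$ with Lemma A.1, and average over $\xi^\pm$. Whenever $\xi\in\mathcal G$ and $d(\xi,\xi^*)\le1$, we get

$$\underline\mu(\xi):=\exp(-\delta)\,\mathbb E\mu^{(1)}(\xi^-)\ \le\ \mu^{(2)}(\xi^*)\ \le\ \exp(\delta)\,\mathbb E\mu_{|m}(\xi^+)=:\overline\mu(\xi).\tag{A.1}$$

Applying Lemma A.1 in each block gives

$$\sum_{\mathcal G}\overline\mu\le\exp(2\delta),\qquad \sum_{\mathcal G}\underline\mu\ge\exp(-2\delta)(1-\delta).$$

Hence $\sum_{\mathcal G}(\overline\mu-\underline\mu)\le C\delta$. All of this holds for $\mu'$ as well.

Let $A=\{\mu'^{(2)}>\mu^{(2)}\}$ and $\phi=\min(1,d(\cdot,A^c))$. Unbalanced configurations have probability at most $\delta$, so

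$$d_{TV}(\mu_{|m},\mu'_{|m})\le C\delta+\sum_\xi\phi(\xi)\big(\mu'^{(2)}-\mu^{(2)}\big)(\xi)+\sum_{\xi\in A\cap\mathcal G:\ \phi(\xi)<1}\big(\mu'^{(2)}-\mu^{(2)}\big)(\xi).$$

The function $\phi$ is $1$-Lipschitz. So the first sum is at most $\mathbb Ed(\tau,\tau')+C\delta\le C\delta$.

Each $\xi$ in the second sum lies within distance $1$ of some $\xi^*\notin A$. Applying (A.1) to both $\xi$ and $\xi^*$ bounds its term by $(\overline{\mu'}-\underline{\mu'})(\xi)+(\overline\mu-\underline\mu)(\xi)$. So the second sum is also at most $C\delta$. ∎

*Proof of Theorem 1.4.* Write $\mu=\mu_{n,\infty}$. We may assume that $\theta=(\ell/d)^{1/4}$ is small. Place a block of length $\lfloor d/2\rfloor$ and parameter $\theta$ on each side of $I$.

Let $\mathcal T$ be the set of configurations on $I$ whose partial sums are bounded by $\theta\sqrt d$ in absolute value. By Proposition 2.3(i), the event that $\mathcal T$ occurs and both blocks are $2$-balanced has probability at least $1-C\theta$.

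Take $\xi,\xi^*\in\mathcal T$, and let $p=\lfloor\theta\sqrt d\rfloor$. Add $p$ particles to the left block, replace $\xi^*$ by $\xi$, and remove $p+|\xi|-|\xi^*|\in[0,2p]$ particles from the right block. This keeps the total number of particles and does not lower $H$ anywhere. Monotonicity and Lemma A.1 give

$$\mu(\xi^*\text{ on }I,\ \text{both blocks $2$-balanced})\le\exp(C\sqrt\theta)\,\mu(\xi\text{ on }I).$$

Summing over $\xi^*\in\mathcal T$ gives $\mu(\xi\text{ on }I)\ge(1-C\sqrt\theta)2^{-\ell}$ for every $\xi\in\mathcal T$. Under the uniform measure, $\mathcal T$ has probability at least $1-C\theta^2$. So the distance is at most $C\sqrt\theta$. ∎

## Appendix B. Moment and current bounds

The next lemma relates the current to the fluctuations of $S$.

**Lemma B.1.** *Consider a monotone measure, with currents given by (2.1). For $1\le z\le x<y<n$, put*

$$W=\sum_{k=x+1}^y\mathbb E[s_ks_{k+1}],\qquad Y=\max_{x\le k\le y}\big(-S((x,k])\big),\qquad Z=S((x,y])+Y\ge0.$$

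*(i) We have $W\ge\mathbb E[Zs_{y+1}]-\mathbb E[Ys_z]$.*

*(ii) If $y-x\ge K$, there are bonds $g_k\in(x,y]$ such that $\big|W-\sum_{k=x+1}^y(1-4j_{g_k})\big|\le C$.*

*Proof.* (i) Let $Y_k$ and $Z_k$ be the same quantities for the interval $(x,k]$. Then $Z_k-Z_{k-1}=s_k+Y_k-Y_{k-1}$. Apply (2.3), first with $G=Z_{k-1}$ and then with $G=Y_k-Y_{k-1}$:

$$\begin{aligned}\mathbb E[Z_ks_{k+1}]-\mathbb E[Z_{k-1}s_k]&\le\mathbb E[(Z_k-Z_{k-1})s_{k+1}]\\&\le\mathbb E[s_ks_{k+1}]+\mathbb E[(Y_k-Y_{k-1})s_z].\end{aligned}$$

Now sum over $k$.

(ii) By (1.1), choose $g_k$ with $|g_k-k|<K$ and $\sigma_{g_k}\le K$. Taking $G=1\pm s_{k+1}$ in (2.3) gives

$$\big|\mathbb E[s_ks_{k+1}]-\mathbb E[s_{k+1}s_{k+2}]\big|\le2(\rho_k-\rho_{k+2}).$$

Use this to replace $k$ by $g_k$ in $W$, and then use (2.1). The total error is a sum of increments $\rho_i-\rho_{i+1}$ with bounded coefficients. It is bounded because $\rho$ is monotone. ∎

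Let $\tau^+$ be the process of size $n$ with reservoirs $(1,\frac12)$, started from the full state. Lemma 2.2 applies to it. By Lemma 2.1(i), its law decreases in time and dominates the Bernoulli measure of density $\frac12$. In particular, (2.1) gives $j_n\ge\frac14$.

**Lemma B.2.** *Let $I=(x,x+\ell]\subset[1,n]$ with $1\le\ell\le x$, and let $t\le\infty$. Then the process $\tau^+$ satisfies*

$$\|S_t(I)\|\le C\sqrt\ell\,\Omega,\qquad\text{where }\ \Omega=1+(n-x)^{3/2}/t.$$

*Proof.* Let $v$ be the supremum of $\|S_t(I)\|/(\sqrt\ell\,\Omega)$ over all such $I$ and all finite $t$. Clearly $v\le\sqrt n$. We show that $v^2\le C(1+v)$, which bounds $v$. The case $t=\infty$ then follows by a limit.

Fix $I$ and $t$; we may assume $\ell\ge4K$. A bar denotes the average over times in $[t/2,t]$. The averaged law is monotone and dominates the law at time $t$. Also, the negative part of $S_t(I)$ has second moment at most $\ell$. Hence

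$$\|S_t(I)\|^2\le\ell+\overline{\mathbb E}S(I)^2=2\ell+2\sum_{y=x+1}^{x+\ell-1}\overline{\mathbb E}\big[S((x,y])\,s_{y+1}\big].\tag{B.1}$$

Let $U$ be the average of $s_z$ over the $\lfloor\ell/2\rfloor$ sites ending at $x$. The definition of $v$ applies to this block, so $\overline{\mathbb E}U^2\le Cv^2\Omega^2/\ell$.

Take $Y$ and $W$ from Lemma B.1, for the averaged law. Domination and Doob's inequality give $\overline{\mathbb E}Y^2\le4\ell$. Lemma 2.2 gives $\overline{\mathbb E}[Ys_{y+1}]\ge0$. Averaging Lemma B.1(i) over $z$, we obtain

$$\overline{\mathbb E}\big[S((x,y])\,s_{y+1}\big]\le W+\overline{\mathbb E}[YU]\le W+Cv\Omega.\tag{B.2}$$

It remains to bound $W$. For $z>x$, the mean $\mathbb Es_z$ is at most the average of the means over the $\min(\lfloor z/2\rfloor,n-x)$ sites ending at $z$. So at time $t/2$,

$$0\le\mathbb Es_z\le Cv\Omega\big(z^{-1/2}+(n-x)^{-1/2}\big).$$

For a bond $g>x$, conservation of particles in $(g,n]$ then gives

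$$\bar j_g=\bar j_n+\frac1t\,\mathbb E\big[S_t((g,n])-S_{t/2}((g,n])\big]\ge\frac14-\frac{Cv\Omega\sqrt{n-x}}t.$$

We have $\ell\sqrt{n-x}/t\le\Omega$. So Lemma B.1(ii) gives $W\le C+Cv\Omega^2$; this is trivial when $y-x<K$.

Inserting this in (B.2) and (B.1) gives $\|S_t(I)\|^2\le C\ell(1+v)\Omega^2$, as required. ∎

*Proof of Proposition 2.3.* (i) A fan process lies below the stationary version of $\tau^+$. It lies above the process $\tau^-$ with reservoirs $(\frac12,0)$ started empty.

By Lemma 2.2, the partial sums of $\tau^+$ form a submartingale. Doob's inequality and Lemma B.2 with $t=\infty$ bound the positive part of the maximum when $\ell\le x$. For $x=0$, sum this bound over dyadic blocks.

Exchanging particles with holes and reflecting space turns $\tau^-$ into a process of the form $\tau^+$. The same argument then bounds the negative part, under the condition $\ell\le n-y$ and with the factor $1+y^{3/2}/t$.

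(ii) The process lies below the stationary Bernoulli process of density $\frac12$, so $\mathbb Es_x\le0$. With $\ell=\lfloor L/4\rfloor$, monotonicity and (i) give

$$\mathbb Es_x\ge\frac1\ell\,\mathbb ES((\ell,2\ell])\ge-\frac C{\sqrt\ell}.$$

(iii) The process lies below the stationary process with reservoirs $(a,\frac12)$. That process has $j_0=j_n\ge\frac14$. Since $j_0$ is decreasing in $\rho_1$, the lower bound follows.

For the upper bound we may likewise assume $b=0$. The law then increases in time. Hence $j_0$ is nonincreasing in time, and $j_x$ is nonincreasing in $x$.

Let $\ell=\lfloor L/8\rfloor\ge K$, and fix any time at least $t$. Apply Lemma B.1(i) to $(2\ell,3\ell]$. Average $z$ over $(\ell,2\ell]$, and use (2.3) to replace $s_{y+1}$ by its average over $(3\ell,4\ell]$. This gives

$$W\ge\frac1\ell\,\mathbb E\big[Z\,S((3\ell,4\ell])\big]-\frac1\ell\,\mathbb E\big[Y\,S((\ell,2\ell])\big]\ge-C,$$

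where the last step uses (i) and Cauchy–Schwarz. By Lemma B.1(ii), some bond in $(2\ell,3\ell]$ has current at most $\frac14+C/\ell$. Hence so does the bond $3\ell$.

By conservation of particles and (i),

$$t\,j_0(2t)\le\int_t^{2t}j_{3\ell}(u)\,du+\mathbb E\big[H_{2t}(3\ell)-H_t(3\ell)\big]\le\frac t4+\frac{Ct}\ell+C\sqrt\ell.$$

Since $\sqrt\ell/t\le1/\ell$, we get $j_0(2t)\le\frac14+C/L$. Replacing $t$ by $t/2$ proves the pointwise bound.

The last assertion follows by integration. The initial time interval of bounded length contributes at most $C$. Indeed, some bond $g\le K$ has conductance at most $K$, and $Q(0)\le Q(g)+K$. ∎

## Appendix C. Absorption of a second class particle

Throughout this appendix, the system has size $N$ and reservoirs $(a,0)$ with $a>\frac12$. We use the following standard consequence of Hoeffding's maximal inequality. For independent signs of mean $\theta$ and for $\varepsilon\in(0,1]$,

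$$\mathbb E\sup_{k\ge0}\big(|S(k)-\theta k|-\varepsilon k\big)\le C/\varepsilon.\tag{C.1}$$

**Lemma C.1.** *Let $w\ge C$ be an integer, let $T=w^{3/2}$, and let $\xi$ be any configuration.*

*(i) If $z\le N-w$, then $\mathbb E_\xi Q_T(z)\le T/4+C\sqrt w$.*

*(ii) If $k\le w\le N/2$, then $\mathbb E_\xi Q_T(0)\le T/4+C\sqrt w-S_\xi(k)/2$.*

*(iii) Let $\zeta$ be Bernoulli of density $\rho\le a$. Then $\mathbb E_\xi Q_T(z)\ge T\rho(1-\rho)-\mathbb E\Theta$, where*

$$2\Theta=\max\Big\{\max_{k\le z}(S_\zeta-S_\xi)((k,z]),\ \max_{k\ge z}(S_\xi-S_\zeta)((z,k])\Big\}.$$

*Proof.* Each part uses Lemma 2.1(ii).

For (i), compare with the process on $(z,N]$ with reservoirs $(1,0)$, started empty. Then apply Proposition 2.3(iii).

For (ii), compare with the process $\hat\tau$ on $[1,2w]$ with reservoirs $(1,0)$, started with exactly $[1,k]$ occupied. Match the initial heights at bond $k$. This gives

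$$\mathbb E_\xi Q_T(0)\le\mathbb E\hat Q_T(k)+\tfrac12\mathbb E\hat S_T(k)-\tfrac12S_\xi(k).$$

The first term is bounded by (i). Moreover, $\hat\tau$ lies below the process $\tau^+$ of size $2w$. Monotonicity and Lemma B.2 give $\mathbb Es_y\le C/\sqrt y$ for $\tau^+$ at time $T$. Hence $\mathbb E\hat S_T(k)\le C\sqrt w$.

For (iii), compare with the stationary process started from $\zeta$, with both reservoirs equal to $\rho$. Set its initial height at bond $z$ to $h_0(z)-\Theta$. It then starts below $h_0$, and its mean current is $\rho(1-\rho)$. ∎

The next lemma has two parts. An excess of particles at scale $w$ drives the second class particle into the reservoir with probability at least $\frac12$. A regular configuration prevents it from moving far to the right.

**Lemma C.2.** *There is a constant $M$ such that the following hold. Let $C\le w\le N/2$, let $T=w^{3/2}$, and let $\xi_x=0$.*

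*(i) Suppose that $\max_{k\le x}S_\xi(k)\le\sqrt w$ and $S_\xi(w)\ge M\sqrt w$. Then $\mathbb P(X_T^{\xi,x}=0)\ge\frac12$.*

*(ii) Let $x\le w$, and let $z=Rw\le N/2$ for an integer $R\ge16$. Suppose $\xi$ has at least $R\sqrt w/8$ particles in $(w,z/2]$. Then*

$$\mathbb P(X_T^{\xi,x}>z)\le\frac CR\Big(1+\frac{\Gamma(\xi)}{\sqrt w}\Big),\qquad\text{where }\ \Gamma(\xi)=\max_{k\le z}\Big(-S_\xi((k,z])-\frac{z-k}{\sqrt w}\Big).$$

*Proof.* (i) Scan $\xi$ from left to right. Delete the particle at $k$ whenever keeping it would raise the current partial sum above $\sqrt w+k/\sqrt w$. Call the result $\xi^0$. No particle in $[1,x]$ is deleted.

Let $k^*\le w$ be the first site with $S_\xi(k^*)\ge M\sqrt w$. Let $B$ be the set of particles deleted in $[1,k^*]$; it is nonempty if $M>2$. At the last of these deletions, the partial sum of $\xi^0$ is nonnegative. Therefore

$$2|B|\le M\sqrt w+1.$$

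Apply Lemma C.1(iii) with $z=0$ and $2\rho-1=2/\sqrt w$. Here $\rho\le a$ because $w$ is large. With (C.1), this gives

$$\mathbb E_{\xi^0}Q_T(0)\ge T/4-C\sqrt w.$$

The configuration $\xi^0+B$ agrees with $\xi$ on $[1,k^*]$. So Lemma C.1(ii) gives

$$\mathbb E_{\xi^0+B}Q_T(0)\le T/4+C\sqrt w-M\sqrt w/2.$$

Add the particles of $B$ one at a time. Each is added to a configuration below $\xi$, at a site to the right of $x$. By (2.2) and Lemma 2.1(iii),

$$|B|\,\mathbb P(X_T^{\xi,x}=0)\ge(M/2-C)\sqrt w.$$

This proves (i) for $M$ large.

(ii) Let $\xi^1$ be $\xi$ with all particles to the right of $z$ removed. Let $B$ consist of $\lfloor R\sqrt w/8\rfloor$ particles of $\xi$ in $(w,z/2]$, and put $\xi^0=\xi^1-B$. By (2.2) and Lemma 2.1(iii),

$$|B|\,\mathbb P(X_T^{\xi,x}>z)\le\mathbb E_{\xi^1}Q_T(z)-\mathbb E_{\xi^0}Q_T(z).$$

The first mean is at most $T/4+C\sqrt w$, by Lemma C.1(i).

For the second mean, use Lemma C.1(iii) with $2\rho-1=-4/\sqrt w$. The second maximum in $\Theta$ is zero, because $\xi^0$ is empty to the right of $z$. Removing $B$ affects $S((k,z])$ only when $k\le z/2$, and in that case $2|B|\le(z-k)/(2\sqrt w)$. Hence

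$$2\Theta\le\Gamma(\xi)+\max_{k\le z}\Big(S_\zeta((k,z])+\frac{3(z-k)}{2\sqrt w}\Big).$$

By (C.1), $\mathbb E_{\xi^0}Q_T(z)\ge T/4-C\sqrt w-\Gamma(\xi)$. Dividing by $|B|$ proves (ii). ∎

*Proof of Proposition 2.4.* We apply Lemma C.2 on a sequence of well separated scales. Set

$$R=\big\lceil e^{\sqrt{\log\Lambda}}\big\rceil,\qquad J=\big\lfloor\tfrac1{10}\sqrt{\log\Lambda}\big\rfloor,\qquad w_k=xR^{3k},\qquad z_k=Rw_k.$$

Let $t_0=N^{3/2}$ and $t_k=t_{k-1}+w_k^{3/2}$ for $1\le k\le J$. For large $\Lambda$ we have $w_J\le x\Lambda^{1/3}$. It follows that

$$t_J-t_0\le T,\qquad z_J\le N/4,\qquad \sqrt{w_k/N}\le1/R.$$

Denote the process by $\tau$, and the position of the second class particle at time $t_k$ by $X_k$.

Use the basic coupling with two further processes of size $N$. The first is the stationary Bernoulli process $\zeta$ with reservoirs $(\frac12,\frac12)$. The second is $\tau^-$, with reservoirs $(\frac12,0)$ and started empty. Then $\tau^-\le\tau$ and $\tau^-\le\zeta$. Put $\delta(y)=S_\zeta(y)-S_{\tau^-}(y)\ge0$. At any time at least $t_0$ and for $y\le N/4$, Proposition 2.3(ii) gives

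$$S_\tau(I)\ge S_\zeta(I)-\delta(y)\ \text{ for all intervals }I\subset[1,y],\qquad \mathbb E\delta(y)\le Cy/\sqrt N.\tag{C.2}$$

**Step 1: escape to the right.** Let $A_k$ be the event that $0<X_i\le z_i$ for all $i\le k$.

If $X_0>z_0$, then $[x,Rx]$ is full at time $t_0$. By Proposition 2.3(i), this has probability at most $C/R$.

For $k\ge1$, apply Lemma C.2(ii) at time $t_{k-1}$ with $w=w_k$. By Proposition 2.3(i), its hypothesis on the number of particles fails with probability at most $C/z_k$. By (C.1) and (C.2),

$$\mathbb E\Gamma\le C\sqrt{w_k}+Cz_k/\sqrt N.$$

Therefore $\mathbb P(A_{k-1},\,X_k>z_k)\le C/R$, and

$$\mathbb P(X_J\ne0)\le\mathbb P(A_J)+CJ/R.\tag{C.3}$$

**Step 2: repeated chances of absorption.** Let $G_k$ be the event that, at time $t_{k-1}$,

$$\max_{y\le z_{k-1}}S_\tau(y)\le\sqrt{w_k}\qquad\text{and}\qquad S_\tau(w_k)\ge M\sqrt{w_k}.$$

Let $g_k=\sum_{i\le k}\mathbf 1_{G_i}$, and let $\mathcal F_k$ be the history up to time $t_k$. Lemma C.2(i) and the Markov property give

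$$\mathbb E\big[\mathbf 1_{A_k}2^{\mathbf 1_{G_k}}\,\big|\,\mathcal F_{k-1}\big]\le\mathbf 1_{A_{k-1}}.$$

Hence $\mathbb E[\mathbf 1_{A_J}2^{g_J}]\le1$. By Cauchy–Schwarz,

$$\mathbb P(A_J)^2\le\mathbb E\,2^{-g_J}.\tag{C.4}$$

Define

$$\chi_k(\zeta)=\min\Big(1,\big(S_\zeta(w_k)/\sqrt{w_k}-M-1\big)^+\Big),\qquad F_k=2^{-\chi_k}.$$

By Proposition 2.3(i), the first condition in $G_k$ fails with probability at most $Cz_{k-1}/w_k=C/R^2$. By (C.2), $\delta(w_k)>\sqrt{w_k}$ at time $t_{k-1}$ with probability at most $C/R$. Outside these two events, $\mathbf 1_{G_k}\ge\chi_k(\zeta_{t_{k-1}})$. Thus

$$\mathbb E\,2^{-g_J}\le\mathbb E\prod_{k=1}^JF_k(\zeta_{t_{k-1}})+CJ/R.\tag{C.5}$$

**Step 3: the scales are nearly independent.** Let $\Phi_k(\zeta)$ be the conditional mean of $\prod_{i\ge k}F_i(\zeta_{t_{i-1}})$, given $\zeta_{t_{k-1}}=\zeta$. Let $\Psi_k(\zeta)$ be the conditional mean of $\prod_{i>k}F_i(\zeta_{t_{i-1}})$, given the same event. Then $\Phi_k=F_k\Psi_k$, and $\mathbb E\Psi_k=\mathbb E\Phi_{k+1}$ by stationarity.

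Under the basic coupling, changing one site changes at most one site at each later time. So changing one site changes $\Psi_k$ by at most

$$\sum_{i>k}\frac2{\sqrt{w_i}}\le\frac C{\sqrt{w_{k+1}}}.$$

The function $F_k$ is bounded by $1$ and depends only on the first $w_k$ sites. Apply the Efron–Stein inequality to the conditional mean of $\Psi_k$ given these sites. This gives

$$|\mathrm{Cov}(F_k,\Psi_k)|\le C\sqrt{w_k/w_{k+1}}\le C/R.$$

Since $w_k$ is large, the central limit theorem gives $\mathbb EF_k\le1-c$. Therefore $\mathbb E\Phi_k\le(1-c)\,\mathbb E\Phi_{k+1}+C/R$, and so

$$\mathbb E\Phi_1\le(1-c)^J+CJ/R.$$

Together with (C.3)–(C.5), this yields

$$\mathbb P(X_J\ne0)\le C\big(e^{-cJ}+\sqrt{J/R}\big)\le C\exp\big(-c\sqrt{\log\Lambda}\big).\qquad∎$$
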